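\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\s}{\mathbf{s}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}{Example}[section]
\newtheorem{proposition}{Proposition}[section]

\title{The Logarithmic Price of Private Interdependent Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study welfare maximization for $n$ bidders with interdependent values, when the sets of bidders that can be served together form an arbitrary downward-closed family. If the valuation functions are submodular over signals (SOS) and publicly known, every such environment has a truthful $4$-approximation. Eden, Goldner and Zheng [SODA'22] introduced the model in which the valuation functions are private as well. For a single item, later work showed that this costs only a constant factor.

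We determine the cost in general downward-closed environments, up to $\mathrm{poly}(\log\log n)$ factors. First, no ex-post incentive compatible mechanism has an approximation ratio better than $\Omega(\log n/(\log\log n)^3)$, even for valuations that are linear in the signals. Private and public valuation functions are therefore separated by an unbounded factor under SOS. Second, every downward-closed environment has an ex-post incentive compatible and individually rational $O(\log n)$-approximation for private SOS valuations. Both bounds concern randomized mechanisms with unrestricted computation.
\end{abstract}

\section{Introduction}\label{sec:intro}

A company is about to lay one pipeline along one of many possible routes. It can connect any of the producers on the route it picks, and nobody else. Each producer has surveyed her own land, and a neighbor's survey also tells her something about what a connection is worth. How much she trusts each survey is something only she knows. Can the company get the producers to reveal enough to pick a good route?

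This is an instance of the \emph{interdependent value} model of Milgrom and Weber~\cite{MW}. Bidder $i$ observes a signal $s_i$, and her value for being served is a function $v_i(s_1,\dots,s_n)$ of all the signals. Eden, Feldman, Fiat, Goldner and Karlin~\cite{EFFGK} proved a very general positive result in this model. If the functions $v_i$ are public and \emph{submodular over signals} (SOS), then a truthful mechanism obtains a quarter of the optimal welfare under \emph{any} downward-closed constraint on the set of winners.

Eden, Goldner and Zheng~\cite{EGZ} argued that a seller who does not know the signals is unlikely to know the functions either. They gave an $O(\log^2 n)$-approximation for selling one item to bidders with \emph{private} SOS valuations, and asked about constant factors and about richer environments. For one item the ratio has since been brought down to $5.55$~\cite{EFGMM} and then to $5$~\cite{EFMM}, and a constant is also known for identical items~\cite{EFGMM}. Matching the breadth of the theory for public valuations is singled out in~\cite{EFMM} as a major open problem.

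These results suggest that, under SOS, the seller might never lose more than a constant factor by not knowing the valuation functions. We show that this is false, and we identify the right order of the loss. The difficulty is already visible with two bidders on one route. Truthfulness forces a bidder's chance of being served to weakly increase under any change of her signal and function that increases her own value, whatever the change does to the others.

\begin{example}[A group can lose its value without losing its allocation]\label{ex:pair}
Consider a truthful mechanism that always serves both Alice and Bob or neither, and fix the reports of everyone else. Initially $s_A=s_B=1$, $v_A=s_A$ and $v_B=s_B$. For a tiny $\xi>0$, make three changes in turn.
\begin{enumerate}[noitemsep]
\item Alice's function becomes $s_B+\xi s_A$. Her value rises from $1$ to $1+\xi$.
\item Bob's signal becomes $\xi$ and his function becomes $s_A+s_B$. His value rises from $1$ to $1+\xi$, and Alice's falls to $2\xi$.
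\item Alice's signal becomes $\xi$ and her function becomes $3s_A$. Her value rises from $2\xi$ to $3\xi$, and Bob's falls to $2\xi$.
\end{enumerate}
No step can decrease the probability that the pair is served. Yet the pair was worth $2$ at the start and is worth $5\xi$ at the end.
\end{example}

A mechanism can escape this example by serving only part of a group. Our lower bound shows that with enough groups it can do little better than serve a single bidder. Our upper bound shows that no environment is much worse than this one.

\vspace{0.1in}
\noindent\textbf{Main Result.} For private SOS valuations in downward-closed environments, the best approximation ratio of an ex-post IC-IR mechanism is
\[
\Omega\!\left(\frac{\log n}{(\log\log n)^3}\right)\quad\text{(Theorem~\ref{thm:lower})}\qquad\text{and}\qquad O(\log n)\quad\text{(Theorem~\ref{thm:upper})}.
\]

The lower bound holds in the pipeline environment, for valuations that are non-negative linear combinations of the signals. It does not use individual rationality, and it holds even if the seller knows a prior over the bidders' types. With public functions the same environment has a $4$-approximation.

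The upper bound is prior-free and assumes nothing about the constraint beyond downward closure. It covers, for instance, matchings, knapsacks, and combinatorial auctions among single-minded bidders with known bundles. We know of no published guarantee in this generality other than the one obtained by serving a single bidder, which can be linear in $n$. As in~\cite{EGZ,EFGMM,EFMM}, truthfulness is in expectation over the mechanism's lottery. The mechanism is explicit, but it does not run in polynomial time, and we have not optimized its constant.

\subsection{Road Map}
Section~\ref{sec:prelims} sets up the model and recalls two known facts. Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:upper} describes the mechanism; its feasibility is proved in Section~\ref{sec:feasible} and its welfare guarantee in Section~\ref{sec:approx}. Three standard proofs are collected in Appendix~\ref{sec:missing}.

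\subsection{Related Work}

\paragraph{Private valuation functions.}
The closest works are~\cite{EGZ,EFGMM,EFMM}. We use the truthfulness conditions of~\cite{EGZ}. We also use the self-bounding property of SOS functions, which appears in~\cite{EGZ,LSZ} and is developed in~\cite{EFGMM}. The deviation in which a bidder lowers her signal and compensates through her function comes from the single-crossing impossibility of~\cite{EGZ}, whose valuations are not SOS. For matroid constraints, \cite{EFMM} gives a tight $(d+1)$-approximation for the class of $d$-critical valuations. Earlier, Dasgupta and Maskin~\cite{DM} studied functions that are unknown to the seller but known to the other bidders.

\paragraph{Public SOS valuations.}
Besides the $4$-approximation, \cite{EFFGK} proves a lower bound of $2$ for a single item. To our knowledge this has also been the best lower bound for randomized mechanisms with private SOS valuations. The single-item upper bound was improved in~\cite{AT,LSZ}, and Feldman~\cite{Fel} recently proved that $3$ is the exact ratio for universally truthful mechanisms. Our mechanism borrows from~\cite{EFFGK} the idea of randomly separating the bidders who may win from those who supply information. The same idea is used in impartial selection~\cite{AFPT}.

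\paragraph{Tools from other areas.}
Disjoint groups are a standard hard instance for online selection under downward-closed constraints~\cite{BIK}. The potential function in our lower bound, a sum of logarithms of tree sizes, is of the kind used to analyze self-adjusting trees~\cite{ST}. Our mechanism uses proportional fairness in the sense of Eisenberg and Gale~\cite{EG}. It also uses an entropic penalty to make an optimizer stable, as the exponential mechanism does~\cite{MT}.

\section{Preliminaries}\label{sec:prelims}

An \emph{environment} is a downward-closed family $\F\subseteq 2^{[n]}$ of sets of bidders that can be served together. We assume that every singleton is in $\F$. The \emph{rank} of $\F$ is the size of its largest set. Let $P\subseteq[0,1]^n$ be the convex hull of the indicator vectors of the sets in $\F$. These are exactly the vectors of service probabilities of lotteries over $\F$. If $0\le x\le z$ and $z\in P$, then $x\in P$, since winners can be dropped at random.

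Bidder $i$'s private \emph{type} consists of a signal $s_i\in[0,1]$ and a coordinate-wise non-decreasing function $v_i:[0,1]^n\to\mathbb{R}_{\ge0}$. Her value for being served is $v_i(\s)$.\footnote{In~\cite{EGZ}, $v_i$ is also required to increase strictly in $s_i$. Our lower bound satisfies this requirement and our upper bound does not need it.} We write $(0_B,\s_{-B})$ for the profile $\s$ with the signals in $B$ replaced by zero, and $B+i$, $B-i$ for adding and removing an element.

A mechanism maps reported types $(\vv,\s)$ to service probabilities $x(\vv,\s)\in P$ and payments $p(\vv,\s)$. It is an \emph{$\alpha$-approximation} if at every profile
\[
\sum_i x_i(\vv,\s)\,v_i(\s)\ \ge\ \opt/\alpha,\qquad\text{where}\quad \opt=\max_{F\in\F}\sum_{i\in F}v_i(\s).
\]

\begin{definition}[Ex-post IC and ex-post IR]
A mechanism is \emph{ex-post IC} if for all $\vv,\s,i$ and every alternative type $(v_i',s_i')$,
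\[
v_i(\s)\,x_i(\vv,\s)-p_i(\vv,\s)\ \ge\ v_i(\s)\,x_i(v_i',\vv_{-i},s_i',\s_{-i})-p_i(v_i',\vv_{-i},s_i',\s_{-i}).
\]
It is \emph{ex-post IR} if the left-hand side is always non-negative, and \emph{EPIC-IR} if it has both properties.
\end{definition}

\subsection{Conditions on Valuations}

\begin{definition}[Submodularity over signals~\cite{EFFGK}]
A function $v$ is \emph{SOS} if for all $i$ and all $s_i\le s_i'$, the difference $v(s_i',\s_{-i})-v(s_i,\s_{-i})$ is coordinate-wise non-increasing in $\s_{-i}$.
\end{definition}

Linear functions are SOS. Our mechanism uses SOS only through the following lemma.

\begin{lemma}[See~\cite{EFFGK,EGZ,LSZ}]\label{lem:sos}
Let $v$ be non-negative, non-decreasing and SOS. For every profile $\s$:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $\sum_i\big(v(\s)-v(0_i,\s_{-i})\big)\le v(\s)$.
\item If $B$ contains each bidder independently with probability $q$, then $\E[v(0_B,\s_{-B})]\ge(1-q)\,v(\s)$.
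\end{enumerate}
\end{lemma}

\subsection{Truthfulness Characterization}

The following conditions were proved in~\cite{EGZ} for one item. They involve one bidder at a time, so they hold in every environment.

\begin{proposition}[\cite{EGZ}]\label{prop:ic}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Suppose that each $x_i$ has the form $x_i(\vv_{-i},\s_{-i},v_i(\s))$ and is non-decreasing in its last argument. Then the mechanism is EPIC-IR with the payments
\begin{equation}\label{eq:payment}
p_i(\vv,\s)=v_i(\s)\,x_i(\vv_{-i},\s_{-i},v_i(\s))-\int_0^{v_i(\s)}x_i(\vv_{-i},\s_{-i},t)\,dt.
\end{equation}
\item In an ex-post IC mechanism, if only bidder $i$'s type changes and her value strictly increases, then $x_i$ does not decrease.
\end{enumerate}
\end{proposition}

\section{A Nearly Logarithmic Lower Bound for Linear Valuations}\label{sec:lower}

In this section the bidders are partitioned into groups, and a set is feasible if it lies inside one group. Fix an integer $h\ge1$ and let
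\[
r=2^h,\qquad T=r(h+3)^2,\qquad \xi=\frac1{2rT}.
\]

\paragraph{High-level intuition.}
We extend Example~\ref{ex:pair} to a group of $r$ bidders, each of value about $1$. The mechanism decides whom to serve, so nearly every member must have a move available that raises her own value. A member who is served before her move is still served after it. Hence, if every sequence of moves is finite, a mechanism that serves many members of a group is led to spend probability on groups of little value. The number of groups we need is the number of sequences of moves, so the task is to keep all sequences short.

A member on whose signal someone relies can make progress by lowering that signal. A member on whom nobody relies cannot destroy any value. We let such members attach themselves to one another, using a rule that limits how long this can go on.

\paragraph{The game.}
A \emph{state} of a group of $r$ members specifies, for each member $u$, a signal $s_u\in(0,1]$, a \emph{nominal value} $\nu_u\in[0,1]$, and a set $A(u)$ of at most two other members, called her \emph{sources}. The members form a rooted forest in which the children of $u$ are her sources. Thus the roots are the members who are nobody's source. One root is the \emph{leader}. Initially $s_u=\nu_u=1$ and $A(u)=\emptyset$ for all $u$, and the first member is the leader.

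A member $u$ is \emph{movable} if she is not the leader and $\nu_u>1/r$. Each movable member has exactly one move.
\begin{itemize}
\item \textbf{Cut}, if $u$ is a source of some member $j$. Multiply $s_u$ by $\xi$, multiply $\nu_j$ by $1-1/|A(j)|$, and then remove $u$ from $A(j)$.
\item \textbf{Link}, if $u$ is a root. If $|A(u)|=2$, first remove from $A(u)$ the source with the smaller subtree, breaking ties by index. Then add the leader to $A(u)$, and make $u$ the leader.
\end{itemize}
Both moves preserve the forest, and the leader remains a root. A \emph{history} is a legal sequence of moves from the initial state, possibly empty. We write $\tau u$ for the history $\tau$ followed by the move of $u$.

\begin{lemma}\label{lem:short}
Every history has fewer than $T$ moves. Consequently there are at most $r^T$ histories.
\end{lemma}
\begin{proof}
Nominal values never increase, and every cut by a source of $j$ at least halves $\nu_j$. After $h$ such cuts $j$ is never movable again, so she gains no new sources and suffers at most two more cuts. A history therefore has at most $r(h+2)$ cuts.

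Define the potential of a state as the sum, over all roots other than the leader, of $1+\log_2(\text{size of the root's tree})$. It is non-negative and starts at $r-1$. A cut creates one term, which is at most $1+h$, and increases no other term. A link by $u$ removes the term of $u$. It creates at most one term, for a tree of at most half the size of $u$'s tree. So each link lowers the potential by at least $1$, and there are at most $r-1+r(h+2)(h+1)$ links. The total number of moves is at most $r(h+2)^2+r-1<T$. Since each state has at most $r$ moves, there are at most $\sum_{t<T}r^t\le r^T$ histories.
\end{proof}

\paragraph{The valuations.}
We now attach a profile of types to each history. The signals are those of the current state. Member $u$'s function is set at time $t=0$, and is reset at time $t\ge1$ exactly when she makes the $t$-th move. In both cases it is set to
\begin{equation}\label{eq:linear}
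v_u(\s')=(2t+1)\,\xi\cdot\frac{s'_u}{s_u}+\frac{\nu_u}{|A'|}\sum_{j\in A'}\frac{s'_j}{s_j},
\qquad A'=\begin{cases}A(u)&\text{if }A(u)\ne\emptyset,\\ \{u\}&\text{otherwise.}\end{cases}
\end{equation}
Here $\s'$ is the argument, while $\s$, $\nu_u$ and $A(u)$ are constants read from the state just after time $t$. This function is linear with non-negative coefficients, and it increases strictly in $u$'s own signal.

\begin{lemma}\label{lem:values}
After every history, each member $u$ has $\nu_u\le v_u(\s)\le\nu_u+1/r$. A move changes only the mover's type, and it strictly increases her value.
\end{lemma}
\begin{proof}
Suppose that $u$'s function was last set at time $t$. We claim that in the current state
\begin{equation}\label{eq:invariant}
\nu_u+(2t+1)\xi\ \le\ v_u(\s)\ \le\ \nu_u+(2t+2)\xi.
\end{equation}
Her own signal has not changed since time $t$. If she had no sources then, $\nu_u$ has not changed either, and the claim is clear. Otherwise $A(u)$ has since changed only through cuts. The remaining sources have not moved, and their terms in~\eqref{eq:linear} add up to the current $\nu_u$. Every former source has had her signal multiplied by $\xi$ at least once, and signals never increase. So the terms of the former sources add up to at most $\xi$. This proves~\eqref{eq:invariant}.

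The first statement follows because $(2t+2)\xi\le2T\xi=1/r$. A move by $u$ changes no signal or function but her own, and it leaves $\nu_u$ unchanged. If it is the $t$-th move, her value is at most $\nu_u+2t\xi$ before it, by~\eqref{eq:invariant}, and equals $\nu_u+(2t+1)\xi$ after it.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $n\ge r^{T+1}$ there is a downward-closed environment with $n$ bidders and rank $r$ in which no ex-post IC mechanism is an $(r/7)$-approximation, even for private linear valuations. In particular, for every large $n$ there is an environment with $n$ bidders in which every such mechanism has ratio $\Omega(\log n/(\log\log n)^3)$.
\end{theorem}
\begin{proof}
Let $N\le r^T$ be the number of histories, and form $N$ groups of $r$ bidders. Each leftover bidder $i$ forms a group by herself, with function $s_i$ and signal $0$, and contributes no welfare. Give each of the $N$ groups the types of an independent, uniformly random history. With probability at least $1-1/e$ some group receives the empty history. Hence $\E[\opt]\ge(1-1/e)\,r>4r/7$.

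Fix an ex-post IC mechanism and a group $g$. Conditional on $g$ receiving history $\tau$, let $x_u(\tau)$ be the probability that its member $u$ is served. Let $\pi_g(\tau)$ be the conditional probability that some member of $g$ is served, and let $W_g(\tau)$ be the conditional expected welfare from $g$. The distribution of the other groups does not depend on $\tau$. So Lemma~\ref{lem:values} and Proposition~\ref{prop:ic}(ii) give
\[
x_u(\tau)\ \le\ x_u(\tau u)\ \le\ \pi_g(\tau u)\qquad\text{for every $u$ that is movable after $\tau$.}
\]
The nominal values of the members who are not movable add up to at most $2$. The actual values of all members exceed their nominal values by at most $1$ in total. Therefore
\[
W_g(\tau)\ \le\ 3\pi_g(\tau)+\sum_{u\text{ movable}}\nu_u\,x_u(\tau)\ \le\ 3\pi_g(\tau)+\sum_{u\text{ movable}}\pi_g(\tau u).
\]
Each non-empty history has the form $\tau u$ in exactly one way, so $\sum_\tau W_g(\tau)\le4\sum_\tau\pi_g(\tau)$. In other words, the expected welfare from $g$ is at most four times the probability that $g$ contains a winner. These events are disjoint for different groups, so the total expected welfare is at most $4$. The mechanism is thus not an $(r/7)$-approximation.

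For the last statement, take the largest $h$ with $r^{T+1}\le n$, and note that $\log(r^{T+1})=O(r\log^3r)$.
\end{proof}

\paragraph{Remark on the rank.}
There is an EPIC-IR $5$-approximation for a single item with private SOS valuations~\cite{EFMM}. In an environment of rank $r$ it is a $5r$-approximation. So in the environment of Theorem~\ref{thm:lower}, serving just one bidder is optimal up to a constant factor.

\section{$O(\log n)$-approximation under Submodularity}\label{sec:upper}

We now fix an arbitrary downward-closed environment and prove the upper bound.

\paragraph{High-level intuition.}
We sample a $\Theta(1/\log n)$ fraction of the bidders as \emph{candidates}. Only candidates can win, and a candidate's signal is never used to evaluate anyone else. For most samples, a candidate's value barely changes when the signals of the other candidates are erased. However, her private function determines which samples are the exceptions. We can therefore promise her only what she receives in \emph{typical} samples. Serving the best feasible set of candidates fails this test, because she may be in that set only in the rare samples that also contain her partners.

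So we first solve a planning problem. It assigns each bidder a \emph{claim} that can be largely honored in a typical sample containing her. The plan must be computed without the candidates' reports, and an entropic penalty ensures that removing these reports changes few claims. This is the source of the logarithm. It is still not enough, since the few claims that change might be exactly those of the candidates.

To control each candidate's own claim, we give her a random \emph{level} $k$. Level $k$ has probability proportional to $4^{-k}$, and claims at this level carry a surcharge of $2^{-k}$. The candidate computes her claim under a surcharge halfway between those of levels $k$ and $k+1$. The result is bracketed by her planned claims at these two levels, up to an error proportional to $2^k$, and these errors have a bounded average. Finally, we turn the claims into budgets and allocate by proportional fairness.

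\paragraph{Parameters.}
Let $L=2^K$ be the smallest power of two with $L\ge\ln(32n)$, and put
\[
\eps=e^{-L},\qquad \rho=\frac{1}{256L},\qquad \delta=2^{-17},\qquad Q=\frac{2^{-24}}{L}.
\]
For each level $k\in[K]$ put
\[
q_k=4^{-k}Q,\qquad \sigma_k=2^{-k},\qquad k^+=\min\{k+1,K\},\qquad \bar\sigma_k=\tfrac12(\sigma_k+\sigma_{k^+}).
\]
Let $q=\sum_kq_k$, so that $Q/4\le q\le Q/3$. A \emph{scenario} is a random vector $\omega\in\{0,\dots,K\}^n$ with independent coordinates, where $\Pr[\omega_j=k]=q_k$ for $k\in[K]$. Its candidates are $B(\omega)=\{j:\omega_j\ne0\}$.

For a claim $y\in[\eps,1]$, a service probability $z$ and a surcharge $\sigma\in[0,\frac12]$, define
\[
\varphi(z,y)=z-\frac{z^2}{2y},\qquad
\kappa_\sigma(y)=\frac18\Big(1+\sigma+\frac{\ln(y/\eps)}{L}\Big),\qquad
C_\sigma(y)=\int_\eps^y\kappa_\sigma(y')\,dy'.
\]
The function $\varphi$ is jointly concave. As a function of $z$ it peaks at $z=y$, with value $y/2$. The cost $C_\sigma$ is strictly convex, and $\frac18\le\kappa_\sigma\le\frac5{16}$.

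\paragraph{The planning program.}
Given weights $w\in\mathbb{R}_{\ge0}^n$, choose claims $y_{jk}\in[\eps,1]$ for $j\in[n]$ and $k\in[K]$, and a point $z(\omega)\in P$ for each scenario, to maximize
\[
\Psi_w(y,z)=\sum_jw_j\,U_j(y,z),\qquad
U_j(y,z)=\sum_kq_k\Big(\E\big[\varphi(z_j(\omega),y_{jk})\ \big|\ \omega_j=k\big]-C_{\sigma_k}(y_{jk})\Big).
\]
This is a smooth concave program over a compact convex set. We normalize the maximizer by setting $z_j(\omega)=0$ when $\omega_j=0$ or $w_j=0$, and $y_{jk}=\eps$ when $w_j=0$. The optimal claims are then unique by strict convexity of the cost. We denote them by $y(w)$.

\paragraph{The entry program.}
Given $w$, a bidder $i$, a weight $t>0$ and a surcharge $\sigma$, hold the other bidders' claims fixed at $y=y(w)$. Choose one claim $c\in[\eps,1]$, and a point $z=z(\omega_{-i})\in P$ for each scenario of the other bidders, to maximize
\[
\E_{\omega_{-i}}\Big[\,t\,\varphi(z_i,c)+\sum_{j\ne i:\ \omega_j\ne0}w_j\,\varphi(z_j,y_{j\omega_j})\Big]-t\,C_\sigma(c).
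\]
We normalize $z_j$ for $j\ne i$ as before, and denote the unique optimal claim by $c_i(w;t,\sigma)$.

Both programs have the same first-order conditions. In a given scenario, call a bidder \emph{present} if she is a candidate or the entrant. Let $a_j$ be $z_j$ divided by her claim in that scenario. Then $a_j\in[0,1]$, since otherwise lowering $z_j$ would improve the objective. Optimality of $z$ in this scenario gives
\begin{equation}\label{eq:focz}
\sum_{j\text{ present}}w_j(1-a_j)(\tilde z_j-z_j)\le0\qquad\text{for all }\tilde z\in P,
\end{equation}
where the entrant's weight is $t$. Now let $c$ be a claim that is being optimized, with surcharge $\sigma$, for a bidder $j$ of positive weight. Its optimality gives
\begin{equation}\label{eq:focy}
\Big(\tfrac12\E[a_j^2]-\kappa_\sigma(c)\Big)(\tilde c-c)\le0\qquad\text{for all }\tilde c\in[\eps,1],
\end{equation}
where the expectation is over the levels of the other bidders.

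\begin{lemma}\label{lem:entry-monotone}
The claim $c_i(w;t,\sigma)$ is non-decreasing in $t$.
\end{lemma}
\begin{proof}
Let $t'<t$, and use primes for the solution at $t'$. Fix a scenario, and add the two instances of~\eqref{eq:focz}, each evaluated at the other solution. A bidder $j\ne i$ has the same weight and claim in both, so her term is $w_j(a_j-a_j')(z_j-z_j')\ge0$. Hence
\[
\big(t(1-a_i)-t'(1-a_i')\big)(z_i'-z_i)\le0.
\]
Suppose that $c'>c$. If $a_i'>a_i$, both factors above are positive. So $a_i'\le a_i$ in every scenario. But then~\eqref{eq:focy} gives $\kappa_\sigma(c')\le\frac12\E[a_i'^2]\le\frac12\E[a_i^2]\le\kappa_\sigma(c)$, although $\kappa_\sigma$ is strictly increasing.
\end{proof}

\paragraph{Proportional fairness.}
For budgets $b\in\mathbb{R}_{\ge0}^n$, let $\mathrm{PF}(b)$ be the point $\zeta\in P$ that maximizes $\sum_{i:\,b_i>0}b_i\ln\zeta_i$ and has $\zeta_i=0$ whenever $b_i=0$. We need two standard properties.

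\begin{lemma}\label{lem:pf}
Let $\zeta=\mathrm{PF}(b)$.
\begin{enumerate}[label=(\roman*),noitemsep]
\item For every $z\in P$, $\ \sum_{i:\,b_i>0}b_i\,z_i/\zeta_i\le\sum_ib_i$.
\item If one budget $b_i>0$ is lowered to $b_i'$, the new share $\zeta_i'$ satisfies $(b_i'/b_i)\,\zeta_i\le\zeta_i'\le\zeta_i$.
\end{enumerate}
\end{lemma}

\paragraph{The mechanism.}
\begin{enumerate}
\item Collect the reports $(\vv,\s)$. For every $B\subseteq[n]$, define weights $w^B$ by
\[
w^B_j=v_j(0_B,\s_{-B})\ \text{ for }j\notin B,\qquad w^B_j=0\ \text{ for }j\in B.
\]
\item For every scenario $\omega$, with $B=B(\omega)$, give each candidate $i\in B$ the \emph{proxy value} $t_i(\omega)=w_i^{B-i}$ and the budget function
\[
b_i(\omega;t)=t\cdot c_i(w^B;t,\bar\sigma_{\omega_i})\ \text{ for }t>0,\qquad b_i(\omega;0)=0.
\]
Other bidders have budget $0$. Let $\zeta_i(\omega;t)$ be candidate $i$'s share under $\mathrm{PF}$ when her budget is $b_i(\omega;t)$ and every other candidate $j$ has budget $b_j(\omega;t_j(\omega))$.
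\item Serve bidder $i$ with probability
\begin{equation}\label{eq:allocation}
x_i=\sum_kq_k\cdot\max_{\lambda\in[0,1]}\Big(\E\Big[\min\big\{\zeta_i\big(\omega;(1-\rho)v_i(\s)\big),\,\lambda\big\}\ \Big|\ \omega_i=k\Big]-\delta\lambda\Big),
\end{equation}
and charge the payments~\eqref{eq:payment}.
\end{enumerate}

The maximum in~\eqref{eq:allocation} is bidder $i$'s expected share after discarding the $\delta$ fraction of scenarios that are best for her.

\begin{lemma}\label{lem:truthful}
The rule~\eqref{eq:allocation} satisfies the condition of Proposition~\ref{prop:ic}(i).
\end{lemma}
\begin{proof}
Let $i\in B=B(\omega)$. Neither $w^B$ nor the proxy value of any other candidate involves $v_i$ or $s_i$. So the function $\zeta_i(\omega;\cdot)$ is determined by $\vv_{-i}$ and $\s_{-i}$. It is non-decreasing by Lemmas~\ref{lem:entry-monotone} and~\ref{lem:pf}(ii). Hence $x_i$ depends on $i$'s report only through $v_i(\s)$, and is non-decreasing in it.
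\end{proof}

\subsection{Feasibility}\label{sec:feasible}

\begin{lemma}\label{lem:feasible}
For every profile of SOS types, $x\in P$.
\end{lemma}
\begin{proof}
Let $\zeta(\omega)\in P$ be the outcome of $\mathrm{PF}$ when every candidate $j$ has budget $b_j(\omega;t_j(\omega))$. Thus $\zeta_i(\omega)=\zeta_i(\omega;t_i(\omega))$ for each candidate $i$.

Fix $i$ and $k$, and condition on $\omega_i=k$. We have $t_i(\omega)\le v_i(\s)$. By Lemma~\ref{lem:sos}(ii) and monotonicity of $v_i$, we also have $\E[t_i(\omega)]\ge(1-q)v_i(\s)$. By Markov's inequality, the event $t_i(\omega)<(1-\rho)v_i(\s)$ has probability at most $q/\rho\le\delta$. Outside this event, $\zeta_i(\omega;(1-\rho)v_i(\s))\le\zeta_i(\omega)$. So for every $\lambda$, the expression maximized in~\eqref{eq:allocation} is at most $\E[\zeta_i(\omega)\mid\omega_i=k]$. It equals $0$ at $\lambda=0$. Therefore $0\le x\le\E[\zeta(\omega)]$, and the latter vector lies in $P$.
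\end{proof}

\subsection{Approximation}\label{sec:approx}

For weights $w'\le w$, with $y=y(w)$ and $y'=y(w')$, define
\begin{align*}
M(w)&=\sum_{j,k}q_k\,w_j\,y_{jk},\\
\Delta(w,w')&=\sum_{j,k}q_k\,(w_j-w_j')\,y_{jk},\\
H(w,w')&=\sum_{j,k}q_k\,w_j\Big(\sqrt{y_{jk}}-\sqrt{y'_{jk}}\Big)^2.
\end{align*}
These are the value of the claims, the part of it that is removed by lowering the weights, and the distance between the two plans. We first show that the claims are valuable and that the plan honors a constant fraction of them.

\begin{lemma}\label{lem:plan}
Let $w=w^\emptyset$ be the vector of true values, and let $(y,z)$ solve the planning program for $w$. Then
\[
M(w)\ge\tfrac38\,q\cdot\opt\qquad\text{and}\qquad\E\Big[\sum_jw_j\,z_j(\omega)\Big]\ge\tfrac7{32}\,M(w).
\]
\end{lemma}
\begin{proof}
Give the members of an optimal set claim $1$ at every level, and serve them whenever they are candidates. Give everyone else claim $\eps$ and no service. This plan has objective value at least $(\frac12-\frac5{16})\,q\cdot\opt$. The optimal objective value is at most $M(w)/2$, which proves the first bound.

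If $y_{jk}>\eps$, then~\eqref{eq:focy} gives $\E[a_j\mid\omega_j=k]\ge\E[a_j^2\mid\omega_j=k]\ge\frac14$. So in all cases $\E[z_j(\omega)\mid\omega_j=k]\ge(y_{jk}-\eps)/4$. The second bound follows because $q\eps\sum_jw_j\le q\eps n\cdot\opt\le M(w)/8$, where we used $\eps n\le\frac1{32}$ and the first bound.
\end{proof}

Next we show that the plan is stable in aggregate.

\begin{lemma}\label{lem:stable}
If $w'\le w$, then $H(w,w')\le4L\cdot\Delta(w,w')$.
\end{lemma}
\begin{proof}
Let $(y,z)$ and $(y',z')$ be the optimal plans. For $c,c'\in[\eps,1]$,
\[
C_\sigma(c')-C_\sigma(c)-\kappa_\sigma(c)(c'-c)=\frac{c'\ln(c'/c)-c'+c}{8L}\ \ge\ \frac{(\sqrt c-\sqrt{c'})^2}{8L},
\]
where the inequality follows from $\ln\sqrt{c/c'}\le\sqrt{c/c'}-1$. The rest of $\Psi_w$ is concave, so first-order optimality of $(y,z)$ gives
\[
\frac{H(w,w')}{8L}\ \le\ \Psi_w(y,z)-\Psi_w(y',z').
\]
Every $U_j(y',z')$ is non-negative. Indeed, giving $j$ claims $\eps$ and no service makes $U_j$ zero and affects nobody else, and this is our normalization when $w_j'=0$. Hence $\Psi_w(y',z')\ge\Psi_{w'}(y',z')\ge\Psi_{w'}(y,z)$. The right-hand side above is therefore at most $\sum_j(w_j-w_j')\,U_j(y,z)\le\Delta(w,w')/2$.
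\end{proof}

The next lemma is the main step. It compares one bidder's planned claim with her claim as an entrant in a perturbed market. Since she is present with certainty, its left-hand side carries no sampling probability, whereas every term of $\Delta$ does.

\begin{lemma}\label{lem:key}
Let $w'\le w$, $0<t\le w_i$, $k\in[K]$ and $\sigma\in[0,\frac12]$. Put $c=y_{ik}(w)$ and $c'=c_i(w';t,\sigma)$. Then
\[
t\,\big(\kappa_{\sigma_k}(c)-\kappa_\sigma(c')\big)(c-c')\ \le\ 5L\cdot\Delta(w,w')+(w_i-t)\,c.
\]
\end{lemma}
\begin{proof}
Let $y=y(w)$ and $y'=y(w')$, and fix $\omega_{-i}$. Let $z$ be the point chosen by the planning program for $w$ in the scenario $(\omega_{-i},\omega_i=k)$. Let $z'$ be the point chosen by the entry program. Let $a_j$ and $a_j'$ be the corresponding ratios of service to claim. Write $\hat w_j=w_j'$ for $j\ne i$, and $\hat w_i=t$. Adding the two instances of~\eqref{eq:focz} gives
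\begin{align}
0&\le\sum_{j\text{ present}}\big(w_j(1-a_j)-\hat w_j(1-a_j')\big)(z_j-z_j')\notag\\
&\le\sum_{j\text{ present}}\Big[\hat w_j\,(a_j'-a_j)(z_j-z_j')+(w_j-\hat w_j)\,z_j\Big].\label{eq:sum}
\end{align}
For $a,a'\in[0,1]$ and $g,g'>0$, expanding shows that
\begin{align}
(a'-a)(ag-a'g')&=aa'\big(\sqrt g-\sqrt{g'}\big)^2-\big(a\sqrt g-a'\sqrt{g'}\big)^2\ \le\ \big(\sqrt g-\sqrt{g'}\big)^2,\label{eq:id1}\\
(a'-a)(ag-a'g')&=-\tfrac12(a^2-a'^2)(g-g')-\tfrac12(a-a')^2(g+g').\label{eq:id2}
\end{align}

By~\eqref{eq:id1}, the term in~\eqref{eq:sum} of a bidder $j\ne i$ at level $\ell$ is at most
\[
w_j\Big(\sqrt{y_{j\ell}}-\sqrt{y'_{j\ell}}\Big)^2+(w_j-w_j')\,y_{j\ell}.
\]
She is at level $\ell$ with probability $q_\ell$. So the expected sum of these terms is at most $H(w,w')+\Delta(w,w')$, which is at most $5L\cdot\Delta(w,w')$ by Lemma~\ref{lem:stable}.

By~\eqref{eq:id2}, the expected term of bidder $i$ is at most
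\[
-\tfrac t2\big(\E[a_i^2]-\E[a_i'^2]\big)(c-c')+(w_i-t)\,c.
\]
Finally, adding~\eqref{eq:focy} for $c$ (at $\tilde c=c'$) and for $c'$ (at $\tilde c=c$) gives
\[
\tfrac12\big(\E[a_i^2]-\E[a_i'^2]\big)(c-c')\ \ge\ \big(\kappa_{\sigma_k}(c)-\kappa_\sigma(c')\big)(c-c').
\]
Taking expectations in~\eqref{eq:sum} proves the lemma.
\end{proof}

We can now bracket the budgets. For a scenario $\omega$ with $B=B(\omega)$ and a candidate $i\in B$, abbreviate
\[
b_i=b_i\big(\omega;t_i(\omega)\big),\qquad b_i^-=b_i\big(\omega;(1-\rho)t_i(\omega)\big),\qquad e_i=160\cdot2^{\omega_i}L\cdot\Delta(w^{B-i},w^B).
\]

\begin{lemma}\label{lem:bracket}
Let $i$ be a candidate at level $k$. Then
\[
b_i^-\ \ge\ \tfrac14\,w_i^{B-i}\,y_{ik}(w^{B-i})-e_i\qquad\text{and}\qquad b_i\ \le\ 2\,w_i^{B-i}\,y_{ik^+}(w^{B-i})+2e_i.
\]
\end{lemma}
\begin{proof}
Write $w=w^{B-i}$ and $w'=w^B$, so that $w'\le w$ and $t_i(\omega)=w_i$. If $w_i=0$, both budgets vanish and there is nothing to prove. Let $\gamma=2^{-k}/32$, so that $e_i=5L\cdot\Delta(w,w')/\gamma$. For claims $g,g'\in[\eps,1]$ with $g\ge2g'$ we have
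\begin{equation}\label{eq:gap}
\kappa_{\sigma_k}(g)-\kappa_{\bar\sigma_k}(g')\ge\gamma\qquad\text{and}\qquad\kappa_{\bar\sigma_k}(g)-\kappa_{\sigma_{k^+}}(g')\ge\gamma.
\end{equation}
For $k<K$ this holds because the surcharges differ by $2^{-k}/4$. For $k=K$ it holds because $(\ln2)/L\ge2^{-K}/4$.

For the first bound, let $t=(1-\rho)w_i$, $c=y_{ik}(w)$ and $c'=c_i(w';t,\bar\sigma_k)$. If $c'\le c/2$, then Lemma~\ref{lem:key} and~\eqref{eq:gap} give $tc/2\le e_i+\rho w_ic/\gamma$. So whether or not $c'\le c/2$,
\[
b_i^-=tc'\ \ge\ \frac{tc}2-\frac{\rho w_ic}{\gamma}-e_i\ \ge\ \frac{w_ic}4-e_i,
\]
where the last step uses $\rho/\gamma\le32L\rho=\frac18$ and $\rho\le\frac14$.

For the second bound, let $t=w_i$, $c=y_{ik^+}(w)$ and $c'=c_i(w';t,\bar\sigma_k)$, so that $b_i=w_ic'$. If $c'<2c$, we are done. Otherwise Lemma~\ref{lem:key} at level $k^+$ and~\eqref{eq:gap} give $w_ic'/2\le e_i$.
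\end{proof}

From now on $w=w^\emptyset$ is the vector of true values, $(y,z)$ is the optimal plan for $w$, and $M=M(w)$. The next lemma says that the budgets cover almost all of the true claims, and that their total is not much larger.

\begin{lemma}\label{lem:budgets}
For a candidate $i$, let $R_i=\max\{0,\ w_iy_{i\omega_i}-8b_i^-\}$. Then
\[
\E\Big[\sum_{i\in B}b_i\Big]\le64M\qquad\text{and}\qquad\E\Big[\sum_{i\in B}R_i\Big]\le\frac M{32}.
\]
\end{lemma}
\begin{proof}
Write $y^B=y(w^B)$ and $h^B_{jk}=\big(\sqrt{y_{jk}}-\sqrt{y^B_{jk}}\big)^2$. Then $y^B_{jk}\le2y_{jk}+2h^B_{jk}$ and $y_{jk}\le2y^B_{jk}+2h^B_{jk}$.

By Lemma~\ref{lem:sos}(ii), and since $\Pr[j\in B]=q$, we have $\E[w_j^B]\ge(1-2q)w_j$. Together with Lemma~\ref{lem:stable}, this gives
\begin{equation}\label{eq:agg}
\E[\Delta(w,w^B)]\le2qM,\qquad\E[H(w,w^B)]\le8qLM,\qquad\E[M(w^B)]\le2M+16qLM\le3M.
\end{equation}
Since $B-i$ is independent of $\omega_i$, all non-negative functions $f_i$ satisfy
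\begin{equation}\label{eq:swap}
\E\Big[\sum_{i\in B}f_i(B-i,\omega_i)\Big]=\frac1{1-q}\,\E\Big[\sum_{i\notin B}\sum_kq_k\,f_i(B,k)\Big]\le2\,\E\Big[\sum_{i\notin B}\sum_kq_k\,f_i(B,k)\Big].
\end{equation}

We first bound the errors $e_i$. For $j\notin B$ we have $\sum_{i\notin B}(w_j^B-w_j^{B+i})\le2w_j^B$. Indeed, the term $i=j$ equals $w_j^B$, and the other terms add up to at most $w_j^B$ by Lemma~\ref{lem:sos}(i) at the profile $(0_B,\s_{-B})$. Hence $\sum_{i\notin B}\Delta(w^B,w^{B+i})\le2M(w^B)$. Moreover, $\sum_kq_k2^k\le Q$. So~\eqref{eq:swap} and~\eqref{eq:agg} give
\begin{equation}\label{eq:errors}
\E\Big[\sum_{i\in B}e_i\Big]\ \le\ 2\cdot160\,QL\cdot2\,\E[M(w^B)]\ \le\ 1920\,QLM.
\end{equation}

For the total budget, note that $\sum_kq_k\,y^B_{ik^+}\le5\sum_kq_k\,y^B_{ik}$, since $q_k=4q_{k+1}$ for $k<K$. By Lemma~\ref{lem:bracket} and \eqref{eq:agg}--\eqref{eq:errors},
\[
\E\Big[\sum_{i\in B}b_i\Big]\ \le\ 20\,\E[M(w^B)]+3840\,QLM\ \le\ 64M.
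\]

For the second bound, consider a candidate $i$ at level $k$. Then
\[
w_iy_{ik}\ \le\ 2w_i^{B-i}y_{ik}^{B-i}+2w_ih_{ik}^{B-i}+(w_i-w_i^{B-i})\,y_{ik}.
\]
The first term on the right is at most $8b_i^-+8e_i$ by Lemma~\ref{lem:bracket}. Applying \eqref{eq:agg}--\eqref{eq:errors} once more,
\[
\E\Big[\sum_{i\in B}R_i\Big]\ \le\ 15360\,QLM+4\,\E[H(w,w^B)]+2\,\E[\Delta(w,w^B)]\ \le\ 2^{14}QLM\ \le\ \frac M{32}.\qedhere
\]
\end{proof}

It remains to combine the pieces.

\begin{theorem}\label{thm:upper}
In every downward-closed environment with private SOS valuations, the mechanism is feasible and EPIC-IR, and it is an $O(\log n)$-approximation to the optimal welfare.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:truthful} and~\ref{lem:feasible} give the first two claims. For a candidate $i$, let $\zeta_i^-=\zeta_i(\omega;(1-\rho)t_i(\omega))$. Since $t_i(\omega)\le w_i$, choosing $\lambda=y_{ik}$ in~\eqref{eq:allocation} shows that
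\begin{equation}\label{eq:welfare}
\sum_iw_ix_i\ \ge\ \E\Big[\sum_{i\in B}w_i\min\{\zeta_i^-,\,y_{i\omega_i}\}\Big]-\delta M.
\end{equation}

Let $\theta=2^{-13}$, fix a scenario, and call a candidate $i$ \emph{short} if $\zeta_i^-<\theta z_i(\omega)$. Recall that $\zeta(\omega)=\mathrm{PF}(b)$. If $i$ is short and $b_i>0$, then Lemma~\ref{lem:pf}(ii) gives
\[
b_i^-\ \le\ b_i\,\frac{\zeta_i^-}{\zeta_i(\omega)}\ \le\ \theta\,b_i\,\frac{z_i(\omega)}{\zeta_i(\omega)}.
\]
If $b_i=0$, then $b_i^-=0$. Since $z(\omega)\in P$, Lemma~\ref{lem:pf}(i) yields $\sum_{i\text{ short}}b_i^-\le\theta\sum_{i\in B}b_i$. As $z_i(\omega)\le y_{i\omega_i}$, it follows that
\[
\sum_{i\text{ short}}w_i\,z_i(\omega)\ \le\ \sum_{i\text{ short}}(8b_i^-+R_i)\ \le\ 8\theta\sum_{i\in B}b_i+\sum_{i\in B}R_i.
\]
Every other candidate has $\min\{\zeta_i^-,y_{i\omega_i}\}\ge\theta z_i(\omega)$. By Lemmas~\ref{lem:plan} and~\ref{lem:budgets}, the right-hand side of~\eqref{eq:welfare} is therefore at least
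\[
\theta\Big(\frac7{32}-8\theta\cdot64-\frac1{32}\Big)M-\delta M\ =\ 2^{-17}M.
\]
Finally, $M\ge\frac38\,q\cdot\opt\ge Q\cdot\opt/16$. So the welfare is at least $2^{-45}\,\opt/L$, and $L\le2\ln(32n)$.
\end{proof}

\paragraph{Extension to multi-dimensional signals.}
The mechanism only ever keeps a reported signal or replaces it by $0$. Theorem~\ref{thm:upper} therefore holds for arbitrary signal spaces with a least element, provided that the valuations are non-decreasing and satisfy Lemma~\ref{lem:sos}(i). Part (ii) of that lemma follows from part (i), as the proof in the appendix shows.

\paragraph{Extension to $d$-self-bounding valuations.}
A non-decreasing valuation is \emph{$d$-self-bounding}~\cite{EFGMM} if Lemma~\ref{lem:sos}(i) holds with $d\cdot v(\s)$ on the right. Part (ii) then holds with $(1-q)^d\ge1-dq$ in place of $1-q$. Every loss that we bounded through this lemma is multiplied by $q$ or $Q$. So for known $d\ge1$, dividing $Q$ by $d$ gives an $O(d\log n)$-approximation.

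\section{Conclusion}\label{sec:conclusion}

Under SOS, knowing the valuation functions is worth only a constant factor to the seller of a single item. We have shown that under general downward-closed constraints it is worth a factor of $\log n$, up to lower-order terms, and that linear valuations already exhibit this loss. A gap of $(\log\log n)^3$ remains between the two bounds.

\vspace{0.3cm}
\noindent\textbf{Main open question.} What is the exact order of the optimal ratio? In particular, is there an $o(\log n)$-approximation in every downward-closed environment?
\vspace{0.3cm}

Our mechanism enumerates exponentially many scenarios. It would be useful to obtain the same guarantee with polynomially many value queries and calls to a welfare-maximization oracle. The lower bound also relies on ex-post incentive constraints, and we do not know whether a similar loss occurs under Bayesian incentive compatibility with independent types.

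\appendix

\section{Missing Proofs}\label{sec:missing}

\subsection{Proof of Lemma~\ref{lem:sos}}
For $A\subseteq[n]$, let $g(A)$ be the value of $v$ when the signals in $A$ are kept and the rest are set to zero. By SOS, $g([n])-g([n]-i)\le g([i])-g([i-1])$ for every $i$. Summing over $i$ and using $g(\emptyset)\ge0$ proves (i).

For (ii), let $f(p)=\E[g(A)]$, where $A$ contains each bidder independently with probability $p$. Differentiating, and applying (i) at each profile that occurs, gives
\[
p\,f'(p)=\E\Big[\sum_{i\in A}\big(g(A)-g(A-i)\big)\Big]\le f(p).
\]
So $f(p)/p$ is non-increasing on $(0,1]$, and $f(1-q)\ge(1-q)f(1)$. For a $d$-self-bounding valuation, the same computation shows that $f(p)/p^d$ is non-increasing. \qed

\subsection{Proof of Proposition~\ref{prop:ic}}
Fix the other bidders' types. For (i), write $x(\cdot)$ for $i$'s service probability as a function of the value that her report induces. If her true value is $t$ and her report induces $t'$, her utility is
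\[
(t-t')\,x(t')+\int_0^{t'}x(u)\,du\ \le\ \int_0^tx(u)\,du,
\]
because $x$ is non-decreasing. The right-hand side is her utility from the truth, and it is non-negative.

For (ii), let the two types have values $t<t'$ and service probabilities $x$ and $x'$. Neither type gains by reporting the other. Adding these two inequalities cancels the payments and leaves $(t'-t)(x'-x)\ge0$. \qed

\subsection{Proof of Lemma~\ref{lem:pf}}
Since all singletons are feasible, $\zeta_i>0$ whenever $b_i>0$. Part (i) is the first-order optimality condition at $\zeta$.

Part (ii) is trivial if $b_i'=0$. Otherwise let $b'$ be the new budget vector, let $\zeta'=\mathrm{PF}(b')$, and put $\beta_j=\zeta_j'/\zeta_j$ for every $j$ with a positive budget. Applying (i) in both directions and adding gives
\[
\sum_j\Big[b_j(\beta_j-1)+b_j'(1/\beta_j-1)\Big]\le0.
\]
The terms with $j\ne i$ are non-negative, since $b_j'=b_j$ and $\beta_j+1/\beta_j\ge2$. Hence $(\beta_i-1)(b_i-b_i'/\beta_i)\le0$, which means that $b_i'/b_i\le\beta_i\le1$. \qed

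\end{document}
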